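# Counting surfaces on Calabi–Yau 4-folds: the virtual Lefschetz principle via weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the virtual Lefschetz principle of Bae, Kool and Park, which compares pairs on a Calabi–Yau 4-fold with pairs on a smooth divisor. Deforming the 4-fold to the normal bundle of the divisor puts a grading on the virtual tangent complex. Its weight zero part provides a maximal isotropic subbundle containing the relevant cone, and classical intersection theory finishes the proof. No virtual pull-back formula is used. We also shorten the proof of their vertex decomposition.

## 1. Introduction

### 1.1. Overview

Let $X$ be a smooth projective 4-fold with a nowhere vanishing holomorphic 4-form $\omega$. Fix $v\in H^*(X,\mathbb Q)$ and $q\in\{-1,0,1\}$. A $\mathrm{PT}_q$ *pair* is a section $s:\mathcal O_X\to F$ of a coherent sheaf of dimension $\le 2$, such that $Q=\operatorname{coker}s$ has dimension $\le q$ and $F$ has no non-zero subsheaf of dimension $\le q$.

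By [BKP1], the pairs with $\operatorname{ch}F=v$ have a fine projective moduli space $P$. It is open in the moduli space of complexes with trivial determinant, via $(F,s)\mapsto I=[\mathcal O_X\to F]$. An orientation of $P$ therefore gives an Oh–Thomas class $\widehat{\mathcal O}^{\rm vir}_P$ [OT].

In [BKP2], Bae, Kool and Park conjecture a correspondence between the invariants for $q=-1$ and $q=0$. Their evidence on compact 4-folds rests on the virtual Lefschetz principle, which we regard as the main theorem of that paper. Our aim is to simplify its proof.

### 1.2. Virtual Lefschetz principle

Let $Y\subset X$ be a smooth connected divisor, cut out by a section $\sigma$ of a line bundle $L$. Let $Z$ be the moduli space of $\mathrm{PT}_q$ pairs on $Y$ whose push-forward has Chern character $v$, and let $\imath:Z\to P$ be the natural map. The universal pairs define
$$V=R\pi_*(\mathbb F\otimes L),\qquad \mathbb T_X=R\mathcal Hom_\pi(\mathbb I_X,\mathbb I_X)_0[1]$$
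on $P$, and $\mathbb T_Y=R\mathcal Hom_\pi(\mathbb I_Y,\mathbb I_Y)_0[1]$ on $Z$. Atiyah classes give maps $\phi_X:\mathbb T_X^\vee\to\mathbb L_P$ and $\phi_Y:\mathbb T_Y^\vee\to\mathbb L_Z$.

**Theorem 1.1** ([BKP2, Thms. 1.13 and 4.1]). *Assume:*

- *(A1) $V$ is a vector bundle in degree $0$;*
- *(A2) $\phi_Y$ is a 2-term perfect obstruction theory.*

*Then for every orientation of $P$ there is a locally constant function $\varepsilon:Z\to\{\pm1\}$ with*
$$\imath_*\big(\varepsilon\,\widehat{\mathcal O}^{\rm vir}_Z\big)=\widehat\Lambda^\bullet V^*\otimes\widehat{\mathcal O}^{\rm vir}_P .$$
*If $\imath$ is injective on connected components, for instance if $Z$ is connected, the orientation can be changed so that $\varepsilon=1$.*

*Both assumptions hold if $H^{>0}(X,F\otimes L)=0$ for all pairs in $P$ and $H^2(Y,F)=0$ for all pairs in $Z$.*

Here is the idea. On the deformation of $X$ to the normal bundle of $Y$, with parameter $t$ of weight $1$, the relative volume form $\omega/t$ has weight $-1$. The Serre pairing of two weight zero elements is thus a polynomial in $t$ of weight $-1$, so it vanishes. The Atiyah class has weight zero, so the cone of $Z$ lies in this isotropic part. We deform only a complex on $Z$, and need neither a relative moduli space nor deformation invariance.

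In Section 4, which is independent of the rest, we also reprove the vertex decomposition [BKP2, Thm. 1.6]. We do not revisit the results of [BKP2] on fixed loci or its toric Lefschetz principle.

### 1.3. Relations to earlier work

Park [Par1] proved Theorem 1.1 for points and curves, and [BKP2] adapts his argument to surfaces. That argument has three stages. It builds an auxiliary 3-term symmetric obstruction theory on $Z$ by removing traces from the endomorphisms of the push-forward of $\mathbb I_Y$. It relates this theory to $\phi_X$ by a self-dual diagram of triangles. It then applies the virtual pull-back formula for Oh–Thomas classes, the main theorem of [Par1].

Such diagrams have since been interpreted through Lagrangian correspondences [Par2, Sch] and stable $\infty$-categories [Boj], with the comparison of classes still resting on that formula. Our proof needs none of the three stages.

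Several ingredients are not new.

- Lemma 2.1 and Proposition 2.2 come from [Par1, BKP2]. We include proofs.
- Lemma 2.3(1) is the construction of self-dual resolutions from [OT, §4].
- Lemma 2.4 is a form of Vistoli's rational equivalence [Vis, BF, Lee].
- Reductions to 3-fold classes through maximal isotropics appear in [CL] and [OT, §8] for $X=\operatorname{Tot}(K_Y)$, and in [CQ] for fibrations over curves.
- The use of weights to locate a cone goes back to [GP].

Our contribution is Proposition 3.2, which produces the maximal isotropic for an arbitrary smooth divisor, and the direct deduction of the theorem from it.

### 1.4. Notation and conventions

- Schemes are of finite type over $\mathbb C$, and $\mathbb L$ is the truncated cotangent complex. The projection away from $X$, $Y$ or their deformations is $\pi$.
- For a complex of rank one, $(\cdot)_0$ is the trace-free summand of its endomorphisms. We identify it with the quotient by the scalars.
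- $K_0$ is the Grothendieck group of coherent sheaves with $\mathbb Z[\frac12]$-coefficients. Line bundles have canonical square roots [OT, Lem. 5.1]. We put $\widehat\Lambda^\bullet V^*=\sqrt{\det V}\cdot\sum_i(-1)^i\Lambda^iV^*$.
- For a section $\tau$ of a vector bundle, $\tau^!$ is the refined Gysin map to its zero scheme, given by Koszul homology.
- *Degree* is cohomological, and *weight* refers to a $\mathbb C^*$-action. *Amplitude* means tor-amplitude.

## 2. Preliminaries

### 2.1. Basic properties of stable pairs

Under (A1), the product $\sigma s$ defines a section $\tau$ of $V$. Since $K_Y=L|_Y$, Serre duality on $Y$ gives
$$R\mathcal Hom_\pi(\mathbb F_Y,\mathcal O_{Y\times Z})\cong V^*|_Z[-3].\tag{2.1}$$

**Lemma 2.1.** *Under (A1), $Z$ is the zero scheme of $\tau$.*

*Proof.* Let $(F_S,s)$ be a family of pairs over $S$ with $\sigma s=0$. We must show that $\sigma:F_S\to F_S\otimes L$ vanishes. It factors through the cokernel $Q_S$ of $s$.

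If $S$ is Artinian local, flatness filters $F_S\otimes L$ by copies of its closed fibre $F\otimes L$. Stability gives $\operatorname{Hom}(Q_S,F\otimes L)=0$, so the map is zero. The general case follows from Krull's intersection theorem. The converse is clear. ∎

**Proposition 2.2.** *The two vanishing conditions in Theorem 1.1 imply (A1) and (A2).*

*Proof.* Cohomology and base change gives (A1).

Take a pair on $Y$ and $M\in\{\mathcal O_Y,K_Y\}$. The octahedral axiom for $R\Gamma(M)\to R\mathrm{Hom}(I,I\otimes M)\to R\mathrm{Hom}(I,M)$ gives a triangle
$$R\mathrm{Hom}(I,F\otimes M)[-1]\to R\mathrm{Hom}(I,I\otimes M)_0\to R\mathrm{Hom}(F,M)[1].$$
The left term has no cohomology in degrees $\le0$, because $\operatorname{Hom}(Q,F\otimes M)=0$. Neither has the right term, by Serre duality and the hypotheses. Applying Serre duality to the case $M=K_Y$, we conclude that $\operatorname{Ext}^i(I,I)_0=0$ for $i\ne1,2$. Thus $\mathbb T_Y$ has amplitude $[0,1]$.

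It remains to check the criterion [BF, Thm. 4.5] for an obstruction theory. Let $S\subset S'$ be a square-zero extension of affine schemes with ideal $\mathfrak j$. A map $S\to Z$ gives a complex $I$ on $Y\times S$ with a map $e:I\to\mathcal O$.

By [HT], $I$ lifts to $S'$ exactly when the product of its Atiyah class with the Kodaira–Spencer class vanishes in $\operatorname{Ext}^2(I,I\otimes\mathfrak j)$. The lifts then form a torsor under $\operatorname{Ext}^1(I,I\otimes\mathfrak j)$. The trace of the obstruction is the obstruction for $\det I$, which is zero because $\operatorname{Pic}Y$ is smooth. Hence the trace-free groups govern lifts of $I$ up to twisting by deformations of the line bundle $\mathcal O$.

We claim that these are the same as lifts of the pair. By (2.1),
$$e^*:H^i(\mathcal O\otimes\mathfrak j)\to\operatorname{Ext}^i(I,\mathcal O\otimes\mathfrak j)$$
is bijective for $i\le1$. Given a lift $I'$, the obstruction to extending $e$ lies in the target for $i=1$. Twisting $I'$ by $m\in H^1(\mathcal O\otimes\mathfrak j)$ changes it by $\pm e^*m$, so exactly one twist admits an extension.

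By the case $i=0$, the extension is unique up to a scalar automorphism of the lift. Its cone is perfect and restricts to $F_S$, so it is an $S'$-flat sheaf. This gives the required lift of the pair and proves the claim. ∎

### 2.2. Virtual structures

A *symmetric complex* is a perfect complex $T$ of amplitude $[0,2]$ with an isomorphism $\theta:T\to T^\vee[-2]$ equal to its transpose. A *self-dual resolution* represents $T$ by a complex of vector bundles
$$G\xrightarrow{a}E\xrightarrow{a^*}G^*,$$
where $E\cong E^*$ is orthogonal and $\theta$ is represented by the identity.

By [BKP1], $\phi_X$ is an obstruction theory and Serre duality makes $\mathbb T_X$ symmetric. We use the following parts of the construction in [OT, §§4–5]; see also [KP, §10] for (b).

**(a)** $\mathbb T_X$ has a self-dual resolution. The pull-back $C\subset E$ of the intrinsic normal cone in $[E/G]$ is isotropic, and
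$$\widehat{\mathcal O}^{\rm vir}_P=\sqrt{0_E^*}\,[\mathcal O_C]\cdot\sqrt{\det G^*}$$
for every such resolution.

**(b)** The operator $\sqrt{0_E^*}$ commutes with proper push-forward, flat pull-back and refined Gysin maps.

**(c)** On a cone contained in a maximal isotropic subbundle $\Lambda\subset E$, it equals $\pm\sqrt{\det\Lambda}\cdot0_\Lambda^*$. The sign is locally constant and is reversed with the orientation.

Similarly, a resolution $\mathbb T_Y\cong[B\to\Lambda]$ gives a cone $C'\subset\Lambda$, and by definition [BF, Lee]
$$\widehat{\mathcal O}^{\rm vir}_Z=0_\Lambda^*[\mathcal O_{C'}]\cdot\sqrt{\det\Lambda\otimes\det B^*}.\tag{2.2}$$
This is an intersection in the bundle stack $[\Lambda/B]$. After a flat base change it can therefore be computed from any resolution of the pulled-back complex.

### 2.3. Self-dual resolutions

For a vector bundle $W$, let $H(W)=[W\to W\oplus W^*\to W^*]$ be the evident acyclic self-dual complex.

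**Lemma 2.3.** *Let $T$ be a symmetric complex on an affine scheme.*

1. *Every surjection $G^*\to h^2(T)$ from a vector bundle arises from a self-dual resolution. If the ring and $T$ are graded, and $\theta$ and the surjection are homogeneous, the resolution can be taken graded.*
2. *If $K,K'$ are self-dual resolutions with first terms $G,G'$, then $K\oplus H(G')$ and $K'\oplus H(G)$ are isometric as resolutions of $T$.*

*Proof.* Vector bundles are projective, so derived morphisms out of complexes of bundles are chain maps up to homotopy.

(1) Lift the surjection to $G^*[-2]\to T$. Its cone has amplitude $[0,1]$, so $T\cong[T^0\xrightarrow{d}T^1\xrightarrow{d'}G^*]$. Represent $\theta$ by a chain map and average it with its transpose. Its components are then $\theta_0$, $\theta_1=\theta_1^*$ and $\theta_0^*$. Its cone is the exact sequence
$$0\to T^0\xrightarrow{(d,-\theta_0)}T^1\oplus G\xrightarrow{\left(\begin{smallmatrix}\theta_1&d'^*\\ d'&0\end{smallmatrix}\right)}(T^1\oplus G)^*\to (T^0)^*\to0.$$
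The middle map descends to a non-degenerate symmetric form on $E=(T^1\oplus G)/T^0$, and $[G\to E\to G^*]$ is the required resolution. In the graded case, shift the weights of all duals so that $\theta$ has weight zero, and make every choice homogeneous.

(2) Let $p,p'$ be the surjections onto $h^2(T)$. Both $(p,0)$ and $(0,p')$ can be changed into $(p,p')$ by triangular automorphisms of $G^*\oplus G'^*$. So it suffices to show that $K\cong K'$ when $G=G'$ and $p=p'$.

Represent $\mathrm{id}_T$ by $f:K\to K'$. After a homotopy, $f_2=1$. The map $f^*f$ is homotopic to $1$, and we average the homotopy with its transpose. This gives $h:E\to G$ with
$$f_0=1+ha,\qquad f_1^*f_1=1+ah+h^*a^*.$$
Hence $f$ is homotopic to $(1,\,f_1-a'h,\,1)$. Using $a'^*f_1=a^*$ and $a'^*a'=0$, we find $(f_1-a'h)^*(f_1-a'h)=1$. Since $E$ and $E'$ have equal rank, this is an isometry. ∎

### 2.4. Normal cones

For a closed subscheme $M\subset U$ with ideal $J_M$, write $C_M\subset N_M=\operatorname{Spec}\operatorname{Sym}(J_M/J_M^2)$ for the normal cone and normal sheaf.

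**Lemma 2.4.** *Let $Z\subset P\subset U$ be closed subschemes of an affine scheme, and $j:N_Z\to N_P|_Z$ the natural map. Let $V$ be a bundle on $U$ and $\tau$ a section of $V|_P$ with zero scheme $Z$. Suppose $w:N_Z\to V|_Z$ is linear and $(j,w):N_Z\to N_P|_Z\times_ZV$ is a closed embedding. Then*
$$[\mathcal O_{C_Z}]=\tau^![\mathcal O_{C_P\times_PV}]\quad\text{in }K_0(C_P|_Z\times_ZV).$$

*Proof.* First, $\tau^!$ depends only on $V$ and $Z$. Indeed, for a coherent sheaf $\mathcal G$ on a $P$-scheme, $\tau^![\mathcal G]$ is computed by the Koszul complex of the $J_Z$-adic associated graded of $\mathcal G$. This complex splits into graded pieces, almost all acyclic. The $k$-th piece has class $\sum_i(-1)^i[\Lambda^iV^*\otimes\operatorname{gr}^{k-i}\mathcal G]$, which does not involve $\tau$.

Lift $w$ to a map $V^*\to J_Z$, that is, to a section $\xi$ of $V$ on $U$. By hypothesis and Nakayama's lemma, $J_Z=J_P+(\xi)$ after shrinking $U$ around $Z$. We may therefore assume $\tau=\xi|_P$.

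Consider the deformation spaces $D_P=\operatorname{Spec}\mathcal O_U[u,J_P/u]$ and $D_Z=\operatorname{Spec}\mathcal O_U[u,J_Z/u]$. They are flat over $\mathbb C[u]$ with central fibres $C_P$ and $C_Z$. The section $\xi/u$ embeds $D_Z$ in $D_P\times_UV$, and at $u=0$ this embedding is $(j,w)$.

Let $z$ be the tautological section of $V$, and put $\eta=\xi-uz$. Then $\eta$ vanishes on $D_Z$, and over $u\ne0$ it is regular with zero scheme $D_Z$. Hence the class
$$\eta^![\mathcal O_{D_P\times V}]-[\mathcal O_{D_Z}]$$
on $\{\eta=0\}$ is pushed forward from $\{\eta=u=0\}=C_P|_Z\times V$. The map $u^!$ kills such classes and commutes with $\eta^!$. Applying it gives the lemma. ∎

## 3. Virtual Lefschetz principle

From now on we assume (A1) and (A2).

We first pass to affine schemes. Embed $P$ in a smooth projective variety $U$ to which $V$ extends, such as a product of a projective space and a Grassmannian. By [Jou], there is a torsor $\widetilde U\to U$ under a vector bundle with $\widetilde U$ affine. Let $\widetilde P$ and $\widetilde Z=\operatorname{Spec}R$ be the preimages of $P$ and $Z$. Pull-back along such a torsor is bijective on $K_0$ and on connected components.

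Pulled-back objects keep their names. In particular, if $\Theta$ is the pull-back of $T_U$, then $\mathbb L_M=[J_M/J_M^2\to\Theta^*]$ for $M=P,Z$.

### 3.1. Deformation to the normal bundle

Let $x$ be the tautological section of $L$ on $\operatorname{Tot}(L)$, and set
$$\mathcal X=\{\sigma=tx\}\subset\operatorname{Tot}(L)\times\mathbb A^1.$$
This is smooth over $\mathbb A^1$. Its fibre is $X$ for $t\ne0$ and $X_0=\operatorname{Tot}(L|_Y)$ for $t=0$. Let $\mathbb C^*$ act so that the function $t$ has weight $1$ and the fibre coordinate $x$ has weight $-1$. In a local trivialization of $L$ we have $d\sigma=t\,dx$ along the fibres. So $\omega/t$ is a nowhere vanishing relative 4-form, of weight $-1$.

Push forward the universal pair of $Z$ along $Y\times\mathbb A^1=\{x=0\}\subset\mathcal X$. This gives an equivariant perfect complex $\mathcal I$ on $\mathcal X\times Z$. Define
$$\mathcal T=R\mathcal Hom_\pi(\mathcal I,\mathcal I)_0[1],$$
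pulled back to $\widetilde Z\times\mathbb A^1$ and viewed as a complex of graded $R[t]$-modules.

The trace-free endomorphisms of $\mathcal I$ are supported on $Y\times\mathbb A^1\times Z$, which is proper over $\mathbb A^1\times Z$. Thus $\mathcal T$ is perfect and commutes with base change. In particular $\mathcal T|_{t=1}=\mathbb T_X|_{\widetilde Z}$. It carries two further structures.

- Serre duality with the form $\omega/t$ gives a symmetric isomorphism $\theta:\mathcal T\to\mathcal T^\vee[-2]$. Here one applies duality on the blow-up of $X\times\mathbb A^1$ along $Y\times\{0\}$, which contains $\mathcal X$ as an open subset.
- The Atiyah class of $\mathcal I$ in the direction of $Z$ gives a class $\Phi\in h^0(\mathcal T\otimes_R\mathbb L_Z)$.

Both constructions are natural under automorphisms. Therefore the pairing $\theta$ has weight $-1$, and $\Phi$ has weight $0$.

Both also commute with base change. At $t=1$ they give the Serre pairing of $\mathbb T_X$ and the composition
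$$\mathbb T_X^\vee|_{\widetilde Z}\xrightarrow{\phi_X}\mathbb L_P|_{\widetilde Z}\to\mathbb L_Z.\tag{3.1}$$

### 3.2. Weights

**Lemma 3.1.** *The complex $\mathcal T|_{t=0}$ has only the weights $0$ and $1$. Its weight zero part $A$ fits into a triangle*
$$V^*[-2]\to A\xrightarrow{\rho}\mathbb T_Y,\tag{3.2}$$
*and $\rho$ sends $\Phi|_{t=0}$ to $\phi_Y$.*

*Proof.* We write $\operatorname{Hom}$ for $R\mathcal Hom_\pi$ and suppress the factor $Z$. Let $\iota:Y\to X_0$ be the zero section and $\mathcal I_0=\mathcal I|_{t=0}$. Apply $\operatorname{Hom}(\mathcal I_0,-)$ to the triangle
$$\mathcal O(-Y)\to\mathcal I_0\to\iota_*\mathbb I_Y.$$

The conormal bundle $N^*$ of $Y$ has weight $-1$, so the derived restriction splits by weights as $\iota^*\mathcal I_0=\mathbb I_Y\oplus(\mathbb F_Y\otimes N^*)$. By adjunction, $\operatorname{Hom}(\mathcal I_0,\iota_*\mathbb I_Y)$ has weights $0$ and $1$. Its weight zero part is $\operatorname{Hom}_Y(\mathbb I_Y,\mathbb I_Y)$.

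The complex $\operatorname{Hom}(\mathcal I_0,\mathcal O(-Y))$ is an extension of two terms. One is $R\pi_*\mathcal O(-Y)$, whose weights are negative. The other is
$$\operatorname{Hom}(\iota_*\mathbb F_Y,\mathcal O(-Y))[1]=\operatorname{Hom}_Y(\mathbb F_Y,\mathcal O_Y)=V^*[-3],$$
of weight zero. Here we used $\iota^!\mathcal O(-Y)=\mathcal O_Y[-1]$ and (2.1).

So all weights of $\mathcal T|_{t=0}$ are at most $1$. Since $\theta$ pairs weight $k$ with weight $1-k$, they are also at least $0$.

In weight zero we have found a triangle
$$V^*[-3]\to\operatorname{Hom}(\mathcal I_0,\mathcal I_0)^{\mathbb C^*}\to\operatorname{Hom}_Y(\mathbb I_Y,\mathbb I_Y).$$
The second map restricts an endomorphism to $Y$ and takes its block on the summand $\mathbb I_Y$. It preserves Atiyah classes, which commute with pull-back and direct sums. It is also the identity on the scalars $(R\pi_*\mathcal O_{X_0})^{\mathbb C^*}=R\pi_*\mathcal O_Y$. Dividing by the scalars and shifting gives (3.2). ∎

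**Proposition 3.2.** *On $\widetilde Z$ there is a self-dual resolution $[G\xrightarrow{a}E\to G^*]$ of $\mathbb T_X$, with $G=B\oplus V$ and $B$ trivial, and a maximal isotropic subbundle $\Lambda\subset E$, such that:*

1. *$a(B)\subset\Lambda$ and $[B\to\Lambda]\cong\mathbb T_Y$;*
2. *$\phi_Y$ is represented by a chain map $\psi:[\Lambda^*\to B^*]\to\mathbb L_Z$ whose composition with the restrictions $E^*\to\Lambda^*$ and $G^*\to B^*$ represents (3.1).*

*Proof.* By (A2) and (3.2), $A$ has amplitude $[0,2]$ and $V^*\to h^2(A)$ is surjective. The weight one part $A^\vee[-2]$ has the same amplitude, as do the fibres of $\mathcal T$ at $t\ne0$. So $\mathcal T$ is a symmetric complex.

Choose a free $R$-module $B^*$ surjecting onto the weight one part of $h^2(\mathcal T|_{t=0})$. Lifting both surjections and using the graded Nakayama lemma, we obtain a surjection
$$V^*[t]\oplus B^*[t]\to h^2(\mathcal T),$$
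with $V^*$ in weight $0$ and $B^*$ in weight $1$. Lemma 2.3(1) gives a graded self-dual resolution
$$B[t]\oplus V[t]\to\mathcal E\to V^*[t]\oplus B^*[t],\tag{3.3}$$
with $B$ in weight $0$ and $V$ in weight $1$.

Modulo $t$, the part of (3.3) of any weight other than $0,1$ is acyclic by Lemma 3.1, and its outer terms vanish. Hence $\mathcal E/t\mathcal E$ has only the weights $0$ and $1$. As $\mathcal E$ is graded projective,
$$\mathcal E=\Lambda[t]\oplus\Lambda'[t],$$
where $\Lambda$ and $\Lambda'$ are projective $R$-modules in weights $0$ and $1$.

The form on $\Lambda$ takes values in the weight $-1$ part of $R[t]$, which is zero. Modulo $t$ it pairs $\Lambda$ perfectly with $\Lambda'$, so they have equal rank. Setting $t=1$ in (3.3) therefore gives a self-dual resolution of $\mathbb T_X$ in which $\Lambda$ is maximal isotropic.

The weight zero part of (3.3) is $[B\to\Lambda\to V^*]$. It is unchanged modulo $t$, so it represents $A$. The inclusion of its last term is the first map of (3.2), since both induce the same map $V^*\to h^2(A)$ and $V^*$ is projective. Thus $\rho$ is identified with the projection onto $[B\to\Lambda]$. This proves (1).

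Since $\Phi$ has weight zero, it is represented by a cocycle in $[B\to\Lambda\to V^*]\otimes_R\mathbb L_Z$. As $\mathbb L_Z$ lies in degrees $-1$ and $0$, this cocycle involves only $B$ and $\Lambda$. Call it $\psi$. It represents $\phi_Y$ by Lemma 3.1, and at $t=1$ it represents (3.1). This proves (2). ∎

### 3.3. Proof of Theorem 1.1

The last assertion is Proposition 2.2. We prove the rest by comparing cones.

**Choice of resolution.** Take any self-dual resolution of $\mathbb T_X$ on $P$. Add $H(B\oplus V)$ to it, which is possible because $B\oplus V$ extends to $P$. By Lemma 2.3(2), its pull-back to $\widetilde Z$ is the resolution of Proposition 3.2 plus some $H(W)$. Properties (1) and (2) survive if we add $W$ to both $B$ and $\Lambda$.

We may thus assume that the resolution $[G\to E\to G^*]$ in Proposition 3.2 comes from $P$. Triviality of $B$ is not needed again.

**The two cones.** Represent $\phi_X$ by a chain map on $\widetilde P$, and write its transposed components as $\phi^0:\Theta\to G$ and $\phi^1:N_P\to E$. Because $\phi_X$ is an obstruction theory, the map
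$$N_P\times G\to E,\qquad(n,g)\mapsto\phi^1n+ag\tag{3.4}$$
is a torsor over a closed subcone of $E$, for the action of $y\in\Theta$ by $(n+\partial y,\ g-\phi^0y)$ [BF, §2]. Here $\partial$ is the natural map from $\Theta$ to the normal sheaf. The preimage of $C$ is $C_P\times G$.

Likewise, $\psi$ has components $\psi^0:\Theta\to B$ and $\psi^1:N_Z\to\Lambda$. By (A2),
$$N_Z\times B\to\Lambda,\qquad(n,b)\mapsto\psi^1n+ab\tag{3.5}$$
is a $\Theta$-torsor over a closed subcone. The preimage of $C'$ is $C_Z\times B$.

**Comparison.** By Proposition 3.2(2), the two chain maps are homotopic over $\widetilde Z$. So there is a linear map $h:N_Z\to G$ with
$$\psi^1=\phi^1j+ah,\qquad\psi^0=\phi^0+h\partial.$$
These equations say that
$$m:N_Z\times B\to N_P|_{\widetilde Z}\times G,\qquad(n,b)\mapsto(jn,\ b+hn)$$
commutes with the maps (3.4) and (3.5) to $E$ and is $\Theta$-equivariant.

Being a map of torsors over closed subschemes of $E$, $m$ is a closed embedding. Since $j(C_Z)\subset C_P$, we get $C'\subset C|_{\widetilde Z}$, and $m(C_Z\times B)$ is the full preimage of $C'$ under (3.4).

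Let $w:N_Z\to V$ be $h$ modulo $B$. Then $m$ is the base change of $(j,w)$ along the projection $G\to V$, so $(j,w)$ is a closed embedding too. Lemmas 2.1 and 2.4, pulled back along $G\to V$, give
$$m_*[\mathcal O_{C_Z\times B}]=\tau^![\mathcal O_{C_P\times G}].$$
The two sides are the pull-backs of $[\mathcal O_{C'}]$ and $\tau^![\mathcal O_C]$ along the $\Theta$-torsor (3.4). By homotopy invariance,
$$[\mathcal O_{C'}]=\tau^![\mathcal O_C]\quad\text{in }K_0(C|_{\widetilde Z}).$$

**Conclusion.** Since $C'\subset\Lambda$, properties (a)–(c) and (2.2) give, on $\widetilde Z$,
$$\begin{aligned}
\tau^!\,\widehat{\mathcal O}^{\rm vir}_P
&=\sqrt{0_E^*}\,[\mathcal O_{C'}]\cdot\sqrt{\det G^*}\\
&=\varepsilon\cdot0_\Lambda^*[\mathcal O_{C'}]\cdot\sqrt{\det\Lambda\otimes\det B^*\otimes\det V^*}\\
&=\varepsilon\,\widehat{\mathcal O}^{\rm vir}_Z\cdot\sqrt{\det V^*},
\end{aligned}$$
where $\varepsilon$ is the sign of $\Lambda$. Both $\varepsilon$ and this identity descend to $Z$.

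Now multiply by $\sqrt{\det V}$ and push forward. As $\imath_*\tau^!$ is multiplication by $\sum_i(-1)^i\Lambda^iV^*$, we obtain the formula of the theorem.

Finally, suppose each connected component of $P$ contains at most one component of $Z$. Reversing the orientation on those where $\varepsilon=-1$ makes $\varepsilon=1$. ∎

**Remark 3.3.** The same argument with cycles gives $\imath_*(\varepsilon[Z]^{\rm vir})=e(V)\cap[P]^{\rm vir}$. The first paragraph of the proof of Lemma 2.4 is then replaced by [Ful, Prop. 6.1(a)].

## 4. Vertex formalism

Now let $X$ be a toric Calabi–Yau 4-fold, covered by invariant charts $U_\alpha\cong\mathbb C^4$. Let $I=[\mathcal O_X\to F]$ be a $(\mathbb C^*)^4$-fixed $\mathrm{PT}_q$ pair with proper support. Edges and faces are the proper invariant irreducible curves and surfaces.

Fix a chart whose coordinates have characters $t_1,\dots,t_4$. For $S\subset\{1,2,3,4\}$ put $\Pi_S=\prod_{i\in S}(1-t_i)$, and write $\Pi=\Pi_{1234}$. Let $W$ be the character of $F|_{U_\alpha}$. The character of its transverse slice along the directions $S$ is $W_S=(\Pi_SW)|_{t_i=1,\,i\in S}$. It vanishes unless $S$ corresponds to the vertex, an edge or a face. With a bar denoting $t_i\mapsto t_i^{-1}$, set
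$$T_S=W_S+\frac{\overline\Pi_{S^c}}{\Pi_{S^c}}\,\overline W_S-\overline\Pi_{S^c}W_S\overline W_S.$$

In this notation, the vertex and edge terms of [BKP2, §6.1] are
$$\mathsf V_\alpha=\sum_S(-1)^{|S|}\frac{T_S}{\Pi_S},\qquad
\mathsf E_{\alpha\beta}=-\frac{\mathsf B_{\alpha,i}}{1-t_i}-\frac{\mathsf B_{\beta,i}}{1-t_i^{-1}},$$
where $i$ is the direction of the edge $\alpha\beta$ and
$$\mathsf B_{\alpha,i}=-T_i+\sum_{j\ne i}\frac{T_{ij}}{1-t_j}.$$
The face term is $\mathsf F_f=R\mathrm{Hom}(I_f,I_f)_0[1]$. Here $I_f$ is the ideal of the pure thickening of $f$ that agrees generically with the support of $F$.

**Theorem 4.1** ([BKP2, Thm. 1.6]). *These three terms are Laurent polynomials, and*
$$R\mathrm{Hom}(I,I)_0[1]=\sum_\alpha\mathsf V_\alpha+\sum_{\alpha\beta}\mathsf E_{\alpha\beta}+\sum_f\mathsf F_f.$$

As in [NP], we use localization in place of Čech cohomology. Polynomiality then follows by recognizing divided differences.

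*Proof.* The class of $I$ at the fixed point is the Laurent polynomial $\kappa=1-\Pi W$. Put $g=1-\kappa\overline\kappa$. Then $T_S=g|_{t_i=1,\,i\in S}/\Pi_{S^c}$.

Let $e_i$ be the operator that sets $t_i=1$, and let $D_i=(1-t_i)^{-1}(1-e_i)$. These operators preserve Laurent polynomials and commute for different indices. For $\{i,j,k,l\}=\{1,2,3,4\}$, the definitions read
$$\mathsf V_\alpha=D_1D_2D_3D_4\,g,\qquad\mathsf B_{\alpha,i}=-e_iD_jD_kD_l\,g,\qquad T_{ij}=e_ie_jD_kD_l\,g.$$
So $\mathsf V_\alpha$ and $\mathsf B_{\alpha,i}$ are Laurent polynomials. So is $\mathsf E_{\alpha\beta}$, because $\mathsf B_{\alpha,i}$ and $\mathsf B_{\beta,i}$ agree at $t_i=1$. So is $\mathsf F_f$, because $f$ is proper.

Expanding $\Pi^{-1}=\prod_i\big(D_i+(1-t_i)^{-1}e_i\big)$ gives
$$\frac g\Pi=\mathsf V_\alpha-\sum_i\frac{\mathsf B_{\alpha,i}}{1-t_i}+\sum_{i<j}\frac{T_{ij}}{\Pi_{ij}}.$$
Sum over $\alpha$. By localization for complexes with proper support [Tho], the left side becomes $R\mathrm{Hom}(I,I)_0[1]$. The first two terms on the right become the vertex and edge terms.

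What remains is a sum $\sum_{\alpha\in f}T_{ij}/\Pi_{ij}$ for each face $f$. To identify it, apply the same identity to $I_f$. In that case $g$ is independent of the two variables tangent to $f$, so all $\mathsf V$ and $\mathsf B$ vanish. The remaining sum is therefore $\mathsf F_f$. ∎
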